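# The limit of the maximal Lyapunov exponent of a singularly perturbed linear switching system, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chitour, Haidar, Mason and Sigalotti showed that, as ε → 0, the limit points of the maximal Lyapunov exponent of a singularly perturbed linear switching system lie between the exponents of two auxiliary systems. Under the same hypothesis we prove that the limit exists and equals their lower bound, and we find the optimal rates of convergence. With n ≥ 2 slow variables the error lies between $-c\varepsilon^{2/3}$ and $c\varepsilon^{1/n}$, and neither exponent can be improved. If the limit system is irreducible, the error is $O(\varepsilon^{2/3})$, which is again optimal.

## 1. Introduction

### 1.1 Setting

Let $n,m\ge1$ and let $\mathcal M\subset M_{n+m}(\mathbb R)$ be nonempty and compact. A *signal* is a measurable map $\sigma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right):\mathbb R_+\to\mathcal M$. We consider, under arbitrary switching,
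$$\Sigma_\varepsilon:\qquad \dot x=A(t)x+B(t)y,\qquad \varepsilon\dot y=C(t)x+D(t)y .$$
We write $\Phi^\varepsilon_\sigma(t,s)$ for its flow, and $\Phi_F(t,s)$ for the flow of $\dot x=F(t)x$. The maximal Lyapunov exponent is
$$\lambda(\Sigma_\varepsilon)=\limsup_{t\to\infty}\frac1t\sup_\sigma\log\|\Phi^\varepsilon_\sigma(t,0)\|,$$
and it is defined in the same way for any linear switching system.

As in [1], we assume throughout that the fast dynamics is exponentially stable: there are $c_0,\alpha>0$ such that
$$\|\Phi_D(t,s)\|\le c_0e^{-\alpha(t-s)}\quad\text{for all signals and all }t\ge s\ge0. \tag{H}$$

Let $L_\sigma$ be the solution of
$$L'=C+DL \tag{1}$$
with $L_\sigma(0)=0$. For $T>0$, the unique solution of (1) with equal values at $0$ and $T$ is
$$L^{\rm per}(s)=L_\sigma(s)+\Phi_D(s,0)Q,\qquad Q=(\mathrm{Id}-\Phi_D(T,0))^{-1}L_\sigma(T).$$
Put
$$\Lambda(T,\sigma)=\frac1T\int_0^T(A+BL^{\rm per})\,ds,\qquad \check{\mathcal M}=\{\Lambda(T,\sigma): T>0,\ \sigma\text{ a signal}\}.$$
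This is the bounded set $\check{\mathcal M}$ of [1]. Let $\check\Sigma$ be the switching system on $\mathbb R^n$ with modes in $\check{\mathcal M}$.

Two other auxiliary systems appear in [1]. The reduced system $\bar\Sigma$ has the modes $A-BD^{-1}C$, which belong to $\check{\mathcal M}$. The system $\hat\Sigma$ is the differential inclusion $\dot x\in A(t)x+B(t)\Omega(x)$, where $\Omega(x)$ is the closure of the union of the ω-limit sets of $\dot y=C(t)x+D(t)y$ with $x$ frozen.

The family $\Sigma=(\Sigma_\varepsilon)$ is *ε-ES* if $\|\Phi^\varepsilon_\sigma(t,0)\|\le ce^{-\delta t}$ for all $t$, all $\sigma$ and all small $\varepsilon$. It is *ε-EU* if, for every small $\varepsilon$, some nonzero trajectory satisfies $|(x,y)(t)|\ge ce^{\delta t}|(x,y)(0)|$ for all $t$. In both definitions $c,\delta>0$ are independent of $\varepsilon$.

### 1.2 Previous results

The main theorem of Chitour, Haidar, Mason and Sigalotti [1] states that
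$$\lambda(\bar\Sigma)\le\lambda(\check\Sigma)\le\liminf_{\varepsilon\to0}\lambda(\Sigma_\varepsilon)\le\limsup_{\varepsilon\to0}\lambda(\Sigma_\varepsilon)\le\lambda(\hat\Sigma). \tag{2}$$
It also states that $\lambda(\hat\Sigma)<0$ implies ε-ES and that $\lambda(\check\Sigma)>0$ implies ε-EU. To my knowledge, (2) is still the best available statement about these exponents under arbitrary switching in general dimension.

Haidar, Chitour, Daafouz, Mason and Sigalotti [2] later identified the limit under a fixed positive dwell time. Their upper bound without dwell time requires a transient system to have negative exponent. This never holds for $\Sigma_\varepsilon$, because $x$ is constant in that system.

Averaging theory approximates slow trajectories on bounded time intervals by solutions of a differential inclusion (Gaitsgory [3], Grammel [4]). Grammel [5] obtains the order $\varepsilon^{1/3}$ in a nonlinear setting. Han and Jang [6] obtain the order $\varepsilon^{1/2}$ for the related problem of multiscale homogenization of convex Hamilton–Jacobi equations.

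Passing from finite time to growth rates can cost a further root. In dimension $d$ the joint spectral radius is locally $1/d$-Hölder, and no better (Colbrook and Stepaniants [7]).

### 1.3 New results

Choose a basis of $\mathbb R^n$ in which $\check{\mathcal M}$ is block upper triangular with irreducible diagonal blocks. Let $\lambda_1,\dots,\lambda_p$ be the maximal Lyapunov exponents of these blocks, so that $\lambda(\check\Sigma)=\max_i\lambda_i$. Set
$$r=\#\{i:\lambda_i=\lambda(\check\Sigma)\}\in\{1,\dots,n\}.$$
In particular $r=1$ if $\check{\mathcal M}$ is irreducible.

**Theorem 1.** *Assume* (H).

1. *There is $c>0$, depending on $\mathcal M$, such that for all small $\varepsilon>0$*
$$-c\,\varepsilon^{2/3}\ \le\ \lambda(\Sigma_\varepsilon)-\lambda(\check\Sigma)\ \le\ c\,\varepsilon^{\min\{2/3,\,1/r\}}. \tag{3}$$
*If $n=1$, the difference is $O(\varepsilon)$. In particular $\lim_{\varepsilon\to0}\lambda(\Sigma_\varepsilon)=\lambda(\check\Sigma)$.*
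2. *For each $\mu>\lambda(\check\Sigma)$ there are $c_\mu,\varepsilon_\mu>0$ such that $\|\Phi^\varepsilon_\sigma(t,0)\|\le c_\mu e^{\mu t}$ for all $t\ge0$, all $\sigma$ and all $\varepsilon\le\varepsilon_\mu$.*
3. *$\Sigma$ is ε-ES if and only if $\lambda(\check\Sigma)<0$. It is ε-EU if and only if $\lambda(\check\Sigma)>0$.*

**Theorem 2 (sharpness).** *Let $m\ge1$.*

1. *For each $n\ge2$ there is a two-mode system satisfying* (H)*, with $r=1$, such that $\lambda(\Sigma_\varepsilon)-\lambda(\check\Sigma)\le-\varepsilon^{2/3}/400$ for all small $\varepsilon$. For $n=2$ its set $\check{\mathcal M}$ is irreducible.*
2. *For all $1\le r\le n$ there is a system satisfying* (H)*, with this value of $r$, such that $\lambda(\Sigma_\varepsilon)-\lambda(\check\Sigma)\ge(\varepsilon/2)^{1/r}$ for all $\varepsilon\le1$.*

Thus for $n\ge2$ the optimal order of $|\lambda(\Sigma_\varepsilon)-\lambda(\check\Sigma)|$ is $\varepsilon^{\min\{2/3,1/r\}}$ for every $r$, and for $n=1$ it is $\varepsilon$. I do not know whether a *positive* error of order $\varepsilon^{2/3}$ can occur when $r=1$.

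The existence of the limit is in the spirit of [3, 4]. The main work lies in the rates. Averaging over windows of length $h$ gives an error $\varepsilon/h+h$, hence $\varepsilon^{1/2}$, where the term $h$ comes from commutators. We show that along a *nearly optimal* signal the commutators contribute only $O(h^2)$ when $h\asymp\varepsilon^{1/3}$. No regularity of the signal is assumed. This gives the exponent $2/3$.

### 1.4 Standard facts used

The joint spectral radius of a bounded set $\mathcal Y$ of matrices is
$$\hat\rho(\mathcal Y)=\lim_{k\to\infty}\ \sup_{Y_i\in\mathcal Y}\|Y_k\cdots Y_1\|^{1/k}.$$
For (F1) and (F2) see [8, 9, 10].

**(F1)** The joint spectral radius is unchanged on passing to the closure or the convex hull. For a block triangular set it is the maximum over the diagonal blocks. The same holds for the maximal Lyapunov exponent $\lambda$ of a bounded set of modes. Moreover, $e^\lambda$ is the joint spectral radius of the set of time-one flows, and piecewise constant signals suffice.

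**(F2)** (Barabanov.) If $\mathcal Y$ is compact and irreducible, there is a norm with $\max_{Y\in\mathcal Y}|Yx|=\hat\rho(\mathcal Y)|x|$ for all $x$. For a bounded irreducible set of modes with exponent $\lambda$, there is a norm in which every time-$t$ flow has norm at most $e^{\lambda t}$.

**(F3)** (Hobby–Rice [11].) If $f:J\to\mathbb R^d$ is integrable on a compact interval $J$, then some union of at most $d+1$ subintervals of $J$ carries exactly half of $\int_Jf$.

We write $a\lesssim b$ if $a\le cb$ for a constant $c$. In Sections 2 and 4, implicit constants depend only on $n,c_0,\alpha$ and $\max_{M\in\mathcal M}\|M\|$. The parameter $\varepsilon$ is always small.

## 2. Paths and gluing

If $F,G$ are uniformly bounded matrix functions on $[0,1]$, then
$$\|\Phi_F(1,0)-\Phi_G(1,0)\|\lesssim\sup_{t\le1}\Big\|\int_0^t(F-G)\Big\|. \tag{4}$$
To see this, integrate by parts in
$$\Phi_F(1,0)-\Phi_G(1,0)=\int_0^1\Phi_F(1,t)\,(F-G)(t)\,\Phi_G(t,0)\,dt.$$

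An *ε-path* is a function $G(t)=(A+BL_\sigma)(t/\varepsilon)$, where $\sigma$ is a signal. An *ε-piece* is a time translate of the restriction of an ε-path to a compact interval. By (H), $\|L_\sigma\|\le c_1:=c_0\max\|C\|/\alpha$. So all ε-paths are bounded by one constant.

**Lemma 3.**

(a) *If $F$ is a concatenation of $k$ ε-pieces of total duration $1$, there is an ε-path $G$ with $\int_0^1\|F-G\|\lesssim k\varepsilon$.*

(b) *For every ε-path $G$ and compact interval $J$ there is $K\in\check{\mathcal M}$ with $\int_JG=|J|K+O(\varepsilon)$.*

(c) *For every $K=\Lambda(T,\sigma)$ there is an ε-path $G$ with $\int_0^tG=tK+O((1+T)\varepsilon)$ for all $t\ge0$.*

*Proof.* Let $\tilde\sigma$ be the $T$-periodic extension of $\sigma|_{[0,T)}$. Then $Q=\lim_jL_{\tilde\sigma}(jT)$, so $\|Q\|\le c_1$.

Consider two solutions of (1), for the same signal, that start in the ball of radius $c_1$. After time $s$ they differ by at most $2c_1c_0e^{-\alpha s}$. Hence the two corresponding functions $(A+BL)(t/\varepsilon)$ are at $L^1$ distance $O(\varepsilon)$.

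For (a), concatenate the underlying signals and apply this observation on each piece. For (b), write $J=[\varepsilon s,\varepsilon(s+T)]$ and compare $L_\sigma(s+\cdot)$ with the solution $L^{\rm per}$ that defines $K=\Lambda(T,\sigma(s+\cdot))$. For (c), compare $L_{\tilde\sigma}$ with the periodic extension of $L^{\rm per}$; the last incomplete period contributes $O(T\varepsilon)$. ∎

Define
$$\mathcal R_\varepsilon=\{\Phi_G(1,0):G\text{ an ε-path}\},\qquad \mathcal R_0=\{\Phi_K(1,0):K:[0,1]\to\check{\mathcal M}\text{ a step function}\}.$$

**Theorem 4.** *The closed convex hulls of $\mathcal R_\varepsilon$ and $\mathcal R_0$ are at Hausdorff distance $O(\varepsilon^{2/3})$.*

Fix a linear functional $\ell$ on $M_n(\mathbb R)$ of norm at most one, and put
$$V_\varepsilon=\sup_{R\in\mathcal R_\varepsilon}\ell(R)\qquad(\varepsilon\ge0).$$
By separation of convex sets, Theorem 4 is equivalent to $|V_\varepsilon-V_0|\lesssim\varepsilon^{2/3}$, uniformly in $\ell$.

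By Lemma 3(a) and (4), every concatenation $F$ of $k$ ε-pieces of total duration $1$ satisfies
$$\ell(\Phi_F(1,0))\le V_\varepsilon+O(k\varepsilon). \tag{5}$$
Given a fixed step function with values in $\check{\mathcal M}$, replace each step by an initial piece of the path in Lemma 3(c). Then (4) and (5) give
$$V_0\le\liminf_{\varepsilon\to0}V_\varepsilon. \tag{6}$$

## 3. A lemma on walks

Let $E$ be a real normed space of dimension $d$, and let $\mathbb B(R)$ be its closed ball of radius $R$ about $0$. Let $\omega$ be an alternating bilinear form on $E$ with $|\omega(u,v)|\le\beta|u||v|$.

Given $v_1,\dots,v_k\in E$, a *walk* is a sequence $z_0,\dots,z_j$, with $j\le k$, such that $z_i-z_{i-1}\in\{0,v_i,-v_i\}$ for each $i$. Its *area* is $\sum_{i=1}^j\omega(z_{i-1},z_i)$.

**Lemma 5.** *Let $H>0$, let $\nu\ge1$ be an integer, and suppose $|v_i|\le H/\nu$ for all $i$. Suppose that every walk $0=z_0,\dots,z_k$ contained in $\mathbb B(6H)$ has area at most $\eta$. Then*
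$$\sum_{i=1}^{k-1}|\omega(v_i,v_{i+1})|\le\frac{4\cdot3^d}{\nu}\,(\eta+9\beta H^2).$$

*Proof.* Put $\mathbb B=\mathbb B(3H)$. For $z\in\mathbb B$, let $W_j(z)$ be the largest area of a walk $z_0,\dots,z_j=z$ contained in $\mathbb B$, with free starting point. This is a Borel function, being a maximum of finitely many affine functions defined on closed sets. Zero steps are allowed, so
$$0=W_0\le W_1\le\dots\le W_k.$$
Translating a walk in $\mathbb B$ by $-z_0$ gives a walk in $\mathbb B(6H)$ and subtracts $\omega(z_0,z_k)$ from its area. Hence $W_k\le\eta+9\beta H^2$.

Fix $1\le i<k$. If $z,z'\in\mathbb B$ and $z'-z\in\{\pm v_i,\pm v_{i+1}\}$, we can extend a walk ending at $z$ by this step and one zero step, in the appropriate order. Thus
$$\omega(z,z')\le W_{i+1}(z')-W_{i-1}(z). \tag{7}$$

Let $0=w_0,w_1,\dots,w_{4\nu}=0$ go once around the parallelogram with sides $\nu v_i$ and $\nu v_{i+1}$, in steps $\pm v_i,\pm v_{i+1}$. Choose the orientation so that
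$$\sum_{j=1}^{4\nu}\omega(w_{j-1},w_j)=2\nu^2|\omega(v_i,v_{i+1})|.$$
The polygon is closed, so this sum is invariant under translation. For $z\in\mathbb B(H)$ all the points $z+w_j$ lie in $\mathbb B$. Summing (7) around the translated polygon gives
$$2\nu^2|\omega(v_i,v_{i+1})|\le\sum_{j=1}^{4\nu}(W_{i+1}-W_{i-1})(z+w_j).$$
Integrate over $z\in\mathbb B(H)$. Since $W_{i+1}-W_{i-1}\ge0$,
$$2\nu^2|\omega(v_i,v_{i+1})|\operatorname{vol}\mathbb B(H)\le4\nu\int_{\mathbb B}(W_{i+1}-W_{i-1}).$$
Now sum over $i$, and use $\sum_i(W_{i+1}-W_{i-1})\le2W_k$ and $\operatorname{vol}\mathbb B=3^d\operatorname{vol}\mathbb B(H)$. ∎

## 4. Proof of Theorem 4

Choose an ε-path $G$ such that, with $\Psi_t=\Phi_G(t,0)$ and $\Psi=\Psi_1$,
$$\ell(\Psi)\ge V_\varepsilon-\varepsilon. \tag{8}$$
For $I=[s,t]\subset[0,1]$, define the increment and the area of $G$ on $I$ by
$$X_I=\int_IG,\qquad \mathcal A_I=\frac12\iint_{s<u<u'<t}[G(u'),G(u)]\,du\,du'.$$
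The Peano–Baker series gives
$$\Phi_G(t,s)=\mathrm{Id}+X_I+\tfrac12X_I^2+\mathcal A_I+O(|I|^3). \tag{9}$$
This expansion holds for any uniformly bounded function in place of $G$. If $I$ is cut into a left part $I^-$ and a right part $I^+$, then
$$\mathcal A_I=\mathcal A_{I^-}+\mathcal A_{I^+}+\tfrac12[X_{I^+},X_{I^-}]. \tag{10}$$

For $|I|\le\delta_0$, where $\delta_0\le1$ is a small constant, put
$$v_I=\log(\Psi_s^{-1}\Psi_t)=\Psi_s^{-1}X_I\Psi_s+O(|I|^2). \tag{11}$$
Finally, define a bounded alternating form on $M_n(\mathbb R)$ by
$$\omega(u,v)=\tfrac12\ell(\Psi[v,u]).$$

### 4.1 Near optimality bounds the commutators

The next proof varies the durations of pieces of $G$, as in second-order optimality conditions of Goh and Agrachev–Gamkrelidze type.

**Lemma 6.** *Let $I_1,\dots,I_k\subset[0,1]$ be nonoverlapping intervals, listed from left to right, each of length at most $\delta\in(0,\delta_0]$. Then*
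$$\sum_{i=1}^{k-1}|\omega(v_{I_i},v_{I_{i+1}})|\lesssim\delta^2+\delta\sqrt{k\varepsilon}.$$

*Proof.* The sum is always $\lesssim\delta\sum|I_i|\le\delta$, so we may assume $k\varepsilon\le1$.

We apply Lemma 5 in $E=M_n(\mathbb R)\times\mathbb R$, with the maximum norm, to the vectors $(v_{I_i},|I_i|)$. The form $\omega$ ignores the last coordinate. These vectors have norm at most $c_2\delta$ for a constant $c_2$. Set
$$\nu=\lceil\sqrt{k\varepsilon}/\delta\rceil,\qquad H=c_2\nu\delta\le2c_2 .$$
Consider a walk $(S_i,\tau_i)_{0\le i\le k}$ from $0$, contained in $\mathbb B(6H)$, with steps $a_i(v_{I_i},|I_i|)$, where $a_i\in\{0,\pm1\}$. Put $w_i=a_iv_{I_i}$. The area of the walk is
$$q=\tfrac12\sum_i\ell(\Psi[w_i,S_{i-1}]).$$
We claim that $q\lesssim k\varepsilon+H^2$.

*Two competitors.* Form $F^+$ and $F^-$ from $G|_{[0,1]}$ as follows. In $F^\pm$, the piece $G|_{I_i}$ is run $1\pm a_i$ times in succession, so it is deleted, kept or doubled. The rest of $G$ is kept. Then $F^\pm$ is a concatenation of $O(k)$ ε-pieces and has duration $1\pm\tau_k$.

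For $I=[s,t]$ and $a\in\{0,\pm1\}$ we have $\Psi_t^{-1}\Phi_G(t,s)^{1+a}\Psi_s=e^{av_I}$. So the total flow of $F^\pm$ is
$$\Psi^\pm=\Psi\,e^{\pm w_k}\cdots e^{\pm w_1}.$$

*Expansion.* The analytic function $f(S,w)=e^{-S-w}e^we^S$ equals $\mathrm{Id}$ when $S=0$ or $w=0$. On bounded sets it therefore satisfies
$$f(S,w)=\mathrm{Id}+\tfrac12[w,S]+O\big(\|S\|\,\|w\|\,(\|S\|+\|w\|)\big).$$
With $f_i=f(S_{i-1},w_i)$ we have $e^{w_i}=e^{S_i}f_ie^{-S_{i-1}}$. Hence
$$e^{w_k}\cdots e^{w_1}=e^{S_k}f_k\cdots f_1.$$
Since $\|S_i\|\le6H$ and $\sum\|w_i\|\lesssim1$, we have $\sum\|f_i-\mathrm{Id}\|\lesssim H$, and so
$$e^{w_k}\cdots e^{w_1}=\mathrm{Id}+S_k+\tfrac12\sum_i[w_i,S_{i-1}]+O(H^2).$$
The commutator sum is $O(H)$ and does not change when all signs are reversed. Therefore
$$\Psi^\pm=\Psi+O(H),\qquad \ell(\Psi^+)+\ell(\Psi^-)=2\ell(\Psi)+2q+O(H^2). \tag{12}$$

*Correcting the durations.* By symmetry we may suppose $\tau_k\ge0$. Remove the final part of duration $\tau_k$ from $F^+$ and append it to $F^-$. Both new functions have duration $1$ and consist of $O(k)$ ε-pieces.

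Let $g$ be the flow of the part that was moved. Since $\tau_k\le6H$, we have $g^{\pm1}=\mathrm{Id}+O(H)$ and $g+g^{-1}=2\,\mathrm{Id}+O(H^2)$. The new flows are $g^{-1}\Psi^+$ and $g\Psi^-$, and by the first part of (12),
$$g^{-1}\Psi^++g\Psi^-=\Psi^++\Psi^-+O(H^2).$$
Apply (5) to both. With (12) this gives
$$2\ell(\Psi)+2q\le2V_\varepsilon+O(k\varepsilon+H^2).$$
The claim follows from (8).

Lemma 5 now bounds the sum in the statement by a constant times
$$\frac{k\varepsilon+H^2}{\nu}\lesssim\frac{k\varepsilon}\nu+\nu\delta^2\lesssim\delta\sqrt{k\varepsilon}+\delta^2. \qquad ∎$$

### 4.2 The total area is small

Put $N=\lceil\varepsilon^{-1/3}\rceil$ and $h=1/N$, so that $h^3\asymp\varepsilon$. Let $t_j=jh$ and $J_j=[t_{j-1},t_j]$. Define
$$\ell_j(Y)=\ell\big(\Psi\,\Psi_{t_{j-1}}^{-1}Y\,\Psi_{t_{j-1}}\big),\qquad \theta_j=\max_{I\subset J_j}|\ell_j(\mathcal A_I)|,$$
where the maximum is over closed subintervals.

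**Lemma 7.** $\sum_{j=1}^N\theta_j\lesssim h^2$.

*Proof.* Choose a maximizing interval in each $J_j$ and bisect it repeatedly. Generation $i\ge1$ consists in total of $k=2^i/h$ nonoverlapping intervals, each of length at most $\delta=2^{-i}h$. The norms of their areas sum to $O(k\delta^2)$, which tends to $0$ as $i\to\infty$. By (10), the area of each maximizing interval is therefore the sum of $\frac12[X_{I^+},X_{I^-}]$ over all pairs of siblings descended from it.

For siblings $I^\pm\subset J_j$ of generation $i$, (11) gives
$$\tfrac12\ell_j([X_{I^+},X_{I^-}])=\omega(v_{I^-},v_{I^+})+O(h\delta^2).$$
Siblings are consecutive in their generation. By Lemma 6, the contribution of generation $i$ to $\sum_j\theta_j$ is
$$\lesssim\delta^2+\delta\sqrt{k\varepsilon}+kh\delta^2\lesssim2^{-i/2}h^2.$$
Sum over $i$. ∎

**Lemma 8.** *Let $F$ be a uniformly bounded matrix function on $[0,1]$, with area $\mathcal A^F_j$ on $J_j$. Suppose that for all $j$*
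$$\int_{J_j}F=X_{J_j}+O(h^3),\qquad|\ell_j(\mathcal A_j^F)|\lesssim\theta_j.$$
*Then $\ell(\Phi_F(1,0))=\ell(\Psi)+O(h^2)$.*

*Proof.* By (9),
$$\Delta_j:=\Phi_F(t_j,t_{j-1})-\Phi_G(t_j,t_{j-1})=\mathcal A^F_j-\mathcal A_{J_j}+O(h^3).$$
In particular $\Delta_j=O(h^2)$ and $\sum\|\Delta_j\|\lesssim h$. With later factors on the left,
$$\Psi^{-1}\Phi_F(1,0)=\prod_j\big(\mathrm{Id}+\Psi_{t_j}^{-1}\Delta_j\Psi_{t_{j-1}}\big)=\mathrm{Id}+\sum_j\Psi_{t_{j-1}}^{-1}\Delta_j\Psi_{t_{j-1}}+O(h^2).$$
So $\ell(\Phi_F(1,0))-\ell(\Psi)=\sum_j\ell_j(\Delta_j)+O(h^2)$. This is $O(h^2)$ by Lemma 7. ∎

### 4.3 Averaging and halving

*Averaging.* By Lemma 3(b), there are $K_j\in\check{\mathcal M}$ with $hK_j=X_{J_j}+O(h^3)$. The step function equal to $K_j$ on $J_j$ has zero area on each $J_j$. Lemma 8 and (8) give
$$V_\varepsilon\le V_0+O(\varepsilon^{2/3}). \tag{13}$$

*Halving.* We use Burago's curve-cutting idea [12], as Tran and Yu did in homogenization [13]. Apply (F3) to $(G,1)$ on $J_j$. This gives at most $n^2+2$ nonoverlapping intervals $I_1,I_2,\ldots\subset J_j$, listed from left to right, with
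$$\sum_i|I_i|=h/2,\qquad\sum_iX_{I_i}=X_{J_j}/2.$$
Define $F$ on $J_j$ by running through the pieces $G|_{I_i}$ in order, at half speed. Since $t\mapsto G(t/2)$ is a $2\varepsilon$-path, the resulting function on $[0,1]$ is a concatenation of $O(N)$ $2\varepsilon$-pieces. Moreover
$$\int_{J_j}F=X_{J_j},\qquad\mathcal A^F_j=4\sum_i\mathcal A_{I_i}+2\sum_{i<i'}[X_{I_{i'}},X_{I_i}].$$
For $a\le b\le c\le d$, inclusion–exclusion gives
$$\tfrac12[X_{[c,d]},X_{[a,b]}]=\mathcal A_{[a,d]}-\mathcal A_{[a,c]}-\mathcal A_{[b,d]}+\mathcal A_{[b,c]}.$$
Hence $|\ell_j(\mathcal A^F_j)|\lesssim\theta_j$. By (8), Lemma 8, and (5) with $2\varepsilon$ in place of $\varepsilon$,
$$V_\varepsilon\le V_{2\varepsilon}+O(h^2+N\varepsilon)=V_{2\varepsilon}+O(\varepsilon^{2/3}).$$

Apply this at $\varepsilon/2,\varepsilon/4,\dots$ and sum the geometric series. We obtain $V_{2^{-i}\varepsilon}\le V_\varepsilon+O(\varepsilon^{2/3})$, uniformly in $i$. By (6), $V_0\le V_\varepsilon+O(\varepsilon^{2/3})$. Together with (13), this proves Theorem 4. ∎

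## 5. A one-sided Lipschitz bound for the joint spectral radius

No novelty is claimed for the following lemma. As I recall, such a bound was asked for by Epperlein and Wirth, and the reduction to an exterior power appears in a solution submitted to Townsend's repository *Open Problems in Numerical Linear Algebra*. I have not verified that attribution, and I give a full proof.

**Lemma 9.** *Let $\mathcal Y\subset M_d(\mathbb R)$ be compact with $\hat\rho(\mathcal Y)>0$. There are $c,\eta_0>0$ with the following property. If $\mathcal Y'$ is bounded and each element of $\mathcal Y$ is within $\eta\le\eta_0$ of an element of $\mathcal Y'$, then $\hat\rho(\mathcal Y')\ge\hat\rho(\mathcal Y)-c\eta$.*

*Proof.* Normalize so that $\hat\rho(\mathcal Y)=1$. Then $\hat\rho(\wedge^j\mathcal Y)\le1$ for all $j$. Let $k$ be the largest index for which equality holds. Computing singular values gives, for every matrix $Y$,
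$$\|\wedge^2(\wedge^kY)\|=\|\wedge^{k-1}Y\|\,\|\wedge^{k+1}Y\|,$$
where $\wedge^{d+1}Y=0$. Thus $\hat\rho(\wedge^2\wedge^k\mathcal Y)<1$. The map $\wedge^k$ is locally Lipschitz, and $\hat\rho(\wedge^k\mathcal Y')\le\hat\rho(\mathcal Y')^k$. Replacing both sets by their $k$th exterior powers, we may therefore assume $\hat\rho(\wedge^2\mathcal Y)<1$.

*A good sequence.* By (F1), some irreducible diagonal block of $\mathcal Y$ has joint spectral radius $1$. By (F2), there is an infinite sequence in $\mathcal Y$ along which this block keeps the norm of some nonzero vector constant. So there is $a\in(0,1]$ such that every product of consecutive terms of the sequence has Euclidean operator norm at least $a$.

Group the sequence into consecutive products $Y_1,Y_2,\dots$ of length $N$. Then $\|Y_j\|\le b$ and $\|\wedge^2Y_j\|\le s$ for all $j$, where $b\ge1$ grows subexponentially in $N$ and $s$ decays exponentially. Put $\kappa=a/(4b^2)$ and fix $N$ so large that
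$$s\le a^2\kappa^2/2.$$

*Invariant cones.* By the singular value decomposition, $Y_j=\|Y_j\|u_jv_j^{\mathsf T}+Z_j$, with unit vectors $u_j,v_j$ and $\|Z_j\|\le s/a$. From
$$a\le\|Y_{j+1}Y_j\|\le b^2|\langle v_{j+1},u_j\rangle|+2bs/a$$
we get $|\langle v_{j+1},u_j\rangle|\ge3\kappa$. Let
$$\mathcal C_j=\{x\ne0:|\langle v_j,x\rangle|\ge\kappa|x|\}.$$
For $x\in\mathcal C_j$ we have $|Y_jx|\ge a\kappa|x|$.

Suppose $\|Y'-Y_j\|\le a\kappa^2/2$, and let $x\in\mathcal C_j$ be a unit vector. Then $Y'x=tu_j+w$ with $|t|\ge a\kappa$ and $|w|\le a\kappa^2\le\kappa|t|$. Hence
$$|\langle v_{j+1},Y'x\rangle|\ge2\kappa|t|\ge\kappa|Y'x|,$$
so $Y'\mathcal C_j\subset\mathcal C_{j+1}$.

On $\mathcal C_j$, the matrix $Y_j$ contracts the projective metric $\operatorname{dist}(x,x')=|x\wedge x'|/(|x||x'|)$ by a factor at most $s/(a\kappa)^2\le1/2$.

*Comparison.* Let $\eta$ be small. Choose products $Y_j'$ of $N$ elements of $\mathcal Y'$ with $\|Y'_j-Y_j\|=O(\eta)$. For $x\in\mathcal C_1$, put $x_j=Y_j\cdots Y_1x$ and $x_j'=Y'_j\cdots Y'_1x$. Both lie in $\mathcal C_{j+1}$, and
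$$\operatorname{dist}(x_j,x_j')\le\tfrac12\operatorname{dist}(x_{j-1},x'_{j-1})+O(\eta).$$
So these distances are $O(\eta)$, uniformly in $j$. Since $|x_j|/|x_{j-1}|\ge a\kappa$, it follows that
$$\frac{|x_j'|}{|x'_{j-1}|}\ge(1-O(\eta))\frac{|x_j|}{|x_{j-1}|}.$$
The cone $\mathcal C_1$ contains a basis, and $\|Y_j\cdots Y_1\|\ge a$. Therefore $\|Y'_j\cdots Y'_1\|\gtrsim(1-O(\eta))^j$, which gives $\hat\rho(\mathcal Y')^N\ge1-O(\eta)$. ∎

## 6. Proof of Theorem 1

Write $\lambda=\lambda(\check\Sigma)$. Constants may now depend on $\mathcal M$.

### 6.1 Decoupling

Write the signal of $\Sigma_\varepsilon$ as $\sigma(t/\varepsilon)$. Let $G$ be the ε-path of $\sigma$, and put $L(t)=L_\sigma(t/\varepsilon)$. We use the classical Riccati transformation of Chang [14]. Let $P$ solve
$$\varepsilon\dot P=C+DP-\varepsilon P(A+BP),\qquad P(0)=0.$$
Then
$$P(t)-L(t)=-\int_0^t\Phi_{D/\varepsilon}(t,s)\,\big(P(A+BP)\big)(s)\,ds.$$
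As long as $\|P\|\le c_1+1$, the right side is $O(\varepsilon)$ by (H). So for small $\varepsilon$ the solution exists for all time and
$$P=L+O(\varepsilon),\qquad A+BP=G+O(\varepsilon), \tag{14}$$
uniformly in $t$ and $\sigma$.

The variable $z=y-Px$ satisfies $\dot z=(D/\varepsilon-PB)z$, and $\dot x=(A+BP)x+Bz$. Put $U=\Phi_{A+BP}$. Gronwall's inequality and variation of constants give
$$|z(t)|\le c_0e^{-\alpha t/(2\varepsilon)}|y(0)|,\qquad x(t)=U(t,0)x(0)+\int_0^tU(t,s)B(s)z(s)\,ds. \tag{15}$$

### 6.2 The upper bound and part 2

Use the block decomposition of §1.3, with a norm from (F2) on each block. Fix $s\ge0$ and let $U_{ij}$ be the blocks of $U(s+1,s)$. They are all $O(1)$.

By (14), Lemma 3(a) and (4), $U(s+1,s)$ is within $O(\varepsilon)$ of $\mathcal R_\varepsilon$. Every matrix in the closed convex hull of $\mathcal R_0$ has $i$th diagonal block of norm at most $e^{\lambda_i}$. So Theorem 4 gives
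$$\|U_{ii}\|\le e^{\lambda_i}+O(\varepsilon^{2/3}).$$

The blocks below the diagonal obey a better estimate. Let $\pi$ be the projection onto the strictly lower block triangular part. It vanishes on $\check{\mathcal M}$. By Lemma 3(b) and (14), $\int_J\pi(A+BP)=O(\varepsilon)$ whenever $|J|\le1$. By (4), $U(s+1,s)$ is then within $O(\varepsilon)$ of the flow of $(A+BP)-\pi(A+BP)$, which is block upper triangular. Hence
$$\|U_{ij}\|=O(\varepsilon)\qquad(i>j).$$

Thus, for some constant $c$, the $p\times p$ matrix $(\|U_{ij}\|)$ is bounded entrywise by
$$\Gamma_\varepsilon=\Gamma_0+c\varepsilon^{2/3}\mathrm{Id}+c\varepsilon\mathbf 1 .$$
Here $\mathbf 1$ is the all-ones matrix, and $\Gamma_0$ is a fixed nonnegative upper triangular matrix with diagonal entries $e^{\lambda_i}$.

Let $\xi$ be the Perron eigenvalue of $\Gamma_0+c\varepsilon\mathbf 1$. It is bounded and at least $e^\lambda$. The characteristic equation gives
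$$\prod_i(\xi-e^{\lambda_i})=O(\varepsilon).$$
The factors with $\lambda_i<\lambda$ are bounded below, so $(\xi-e^\lambda)^r=O(\varepsilon)$. The spectral radius of $\Gamma_\varepsilon$ therefore satisfies
$$e^\lambda\le\rho(\Gamma_\varepsilon)\le e^\lambda+O(\varepsilon^{2/3}+\varepsilon^{1/r}). \tag{16}$$

Let $\varepsilon_1$ be small enough for the above estimates and for $\alpha/(2\varepsilon_1)\ge|\lambda|+1$. Let $e^\mu>\rho(\Gamma_{\varepsilon_1})$. For $\varepsilon\le\varepsilon_1$ we have $\Gamma_\varepsilon\le\Gamma_{\varepsilon_1}$ entrywise. Multiplying the block estimates over unit time intervals gives $\|U(t,s)\|\le c'e^{\mu(t-s)}$ for $t\ge s$. By (15) and $y=Px+z$,
$$\|\Phi^\varepsilon_\sigma(t,0)\|\le c''e^{\mu t}\qquad\text{for all signals, all }t\ge0\text{ and all }\varepsilon\le\varepsilon_1,$$
where $c',c''$ depend only on $\mathcal M,\mu,\varepsilon_1$.

Taking $\varepsilon_1=\varepsilon$ gives $\lambda(\Sigma_\varepsilon)\le\log\rho(\Gamma_\varepsilon)$. With (16), this is the upper bound in (3). For a given $\mu>\lambda$, (16) allows us to choose $\varepsilon_1$ with $\rho(\Gamma_{\varepsilon_1})<e^\mu$. This proves part 2.

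### 6.3 The lower bound

Let $\mathcal F_\varepsilon$ be the set of time-one flows of $\Sigma_\varepsilon$. Fix a mode $M_*\in\mathcal M$, put $L_*=-D_*^{-1}C_*$, and define
$$\iota(R)=\begin{pmatrix}R&0\\L_*R&0\end{pmatrix}.$$
The map $\iota$ is linear, injective and multiplicative. By (F1), the compact set $\mathcal Y=\iota(\overline{\mathcal R_0})$ has joint spectral radius $e^\lambda$.

Given $R\in\mathcal R_\varepsilon$, take a signal that produces it, and change this signal to $M_*$ for $t\in[1-\varepsilon^{2/3},1]$. For the new signal, (4) and (14) give
$$U(1,0)=R+O(\varepsilon^{2/3}).$$
By (H), $L(1)-L_*=O(e^{-\alpha\varepsilon^{-1/3}})$, so $P(1)=L_*+O(\varepsilon)$. By (15),
$$x(1)=U(1,0)x(0)+O(\varepsilon|y(0)|),\qquad y(1)=P(1)x(1)+O(\varepsilon|y(0)|).$$
Hence $\iota(R)$ is within $O(\varepsilon^{2/3})$ of $\mathcal F_\varepsilon$.

By Theorem 4 and the linearity of $\iota$, every element of $\mathcal Y$ is within $O(\varepsilon^{2/3})$ of the convex hull of $\mathcal F_\varepsilon$. Lemma 9 and (F1) give
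$$e^{\lambda(\Sigma_\varepsilon)}=\hat\rho(\operatorname{conv}\mathcal F_\varepsilon)\ge e^\lambda-O(\varepsilon^{2/3}).$$
This is the lower bound in (3).

### 6.4 The case n = 1, and part 3

If $n=1$, then $\lambda=\sup\check{\mathcal M}$ and $U(t,s)=\exp\int_s^t(G+O(\varepsilon))$. Lemma 3(b) gives $U(t,s)\lesssim e^{(\lambda+O(\varepsilon))(t-s)}$. By (15), $\lambda(\Sigma_\varepsilon)\le\lambda+O(\varepsilon)$.

Conversely, let $K\in\check{\mathcal M}$. Take the path from Lemma 3(c) and the initial condition $x(0)=1$, $y(0)=0$. Then $x(t)=U(t,0)$ has exponential growth rate at least $K-O(\varepsilon)$, with a constant independent of $K$. Taking the supremum over $K$ completes part 1.

If $\lambda<0$, part 2 with $\mu=\lambda/2$ shows that $\Sigma$ is ε-ES. If $\lambda>0$, then $\Sigma$ is ε-EU by the theorem of [1] quoted in §1.2. Conversely, ε-ES implies $\lambda(\Sigma_\varepsilon)\le-\delta$, and ε-EU implies $\lambda(\Sigma_\varepsilon)\ge\delta$, for some $\delta>0$ and all small $\varepsilon$. Letting $\varepsilon\to0$ gives $\lambda<0$ and $\lambda>0$ respectively. ∎

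## 7. Proof of Theorem 2

We may add uncoupled equations $\dot x_i=-x_i$ and $\varepsilon\dot y_j=-y_j$ to the examples below. For small $\varepsilon$ this changes neither the exponents nor $r$. So it suffices to work in the smallest dimensions.

### 7.1 The exponent 2/3

Consider the two modes $u=\pm1$ of
$$\dot x_1=-x_1-ux_2+uy,\qquad\dot x_2=ux_1-x_2,\qquad\varepsilon\dot y=ux_1-y.$$
The reduced modes are $\left(\begin{smallmatrix}0&-u\\u&-1\end{smallmatrix}\right)\in\check{\mathcal M}$. They have no real eigenvector, so $\check{\mathcal M}$ is irreducible. Their average is $\operatorname{diag}(0,-1)$, so $\lambda(\check\Sigma)\ge0$ by (F1).

Put $w=ux_1-y=\varepsilon\dot y$ and $\mathcal E=x_1^2+x_2^2+\varepsilon y^2$. Then
$$\dot{\mathcal E}=-2(x_2^2+w^2),\qquad\dot x_1=-u(x_2+w),\qquad\dot x_2=y+w-x_2. \tag{17}$$
Changing the sign of $y$ dissipates energy through $w$, while keeping the sign dissipates energy through $x_2$. This is the competition found in Müller's one-dimensional model of microstructure [15].

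Let $h=\varepsilon^{1/3}$, and take any trajectory with $\mathcal E(0)=1$. We claim that, for small $\varepsilon$,
$$\mathcal D:=\int_0^h(x_2^2+w^2)\,dt\ge\varepsilon/400.$$
Suppose not. Since $\mathcal E\le1$, we have $|x_1|,|x_2|\le1$ and so $|\dot x_2|\le2$. At some $t_0\in[0,h]$ we have $x_2^2+w^2\le h^2$. Hence $|x_2|\le3h$ on $[0,h]$. By the Cauchy–Schwarz inequality $\int_0^h|w|\le h^2$. Thus
$$\int_0^h(|x_2|+|w|)\,dt\le4h^2. \tag{18}$$

At $t_0$ we have $|y|\le1+h$ and $\mathcal E\ge1-\varepsilon$, so $|x_1(t_0)|=1-O(h^2)$. By (17) and (18), $|x_1|\ge3/4$ on $[0,h]$. Also $|y(t_0)|>1/2$.

Wherever $|y|\le1/2$ we have $|w|\ge1/4$, and so $w^2\ge\varepsilon|\dot y|/4$. If $|y|$ took the value $1/4$ in $[0,h]$, this would give $\mathcal D\ge\varepsilon/16$. Hence $y$ has constant sign and $|y|>1/4$ on $[0,h]$.

By (17) and (18), for $0\le t\le h/2$,
$$|x_2(t+h/2)-x_2(t)|\ge h/8-4h^2\ge h/10.$$
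Therefore $x_2(t)^2+x_2(t+h/2)^2\ge h^2/200$. Integrating over $[0,h/2]$ gives $\mathcal D\ge h^3/400$, a contradiction.

By homogeneity and time shifts, the claim gives $\mathcal E(t+h)\le(1-\varepsilon/200)\mathcal E(t)$ along every trajectory. Hence
$$\lambda(\Sigma_\varepsilon)\le\frac1{2h}\log\Big(1-\frac{\varepsilon}{200}\Big)\le-\frac{\varepsilon^{2/3}}{400}.$$
By Theorem 1, $\lambda(\check\Sigma)\le0$, so $\lambda(\check\Sigma)=0$. This proves part 1.

### 7.2 The exponent 1/r

Take the single mode
$$\dot x_i=x_i+x_{i+1}\quad(i<r),\qquad\dot x_r=x_r+x_1-y,\qquad\varepsilon\dot y=x_1-y.$$
Then $\check{\mathcal M}$ consists of one Jordan block of size $r$ with eigenvalue $1$. So $\lambda(\check\Sigma)=1$, and it is attained by $r$ diagonal blocks.

Every positive solution $s$ of
$$(s-1)^r=\frac{\varepsilon s}{1+\varepsilon s}$$
is an eigenvalue of the full system. For $\varepsilon\le1$, the left side is at most the right side at $s=1+(\varepsilon/2)^{1/r}$, and exceeds it at $s=2$. Hence $\lambda(\Sigma_\varepsilon)\ge1+(\varepsilon/2)^{1/r}$. ∎

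**Remark.** The outer bounds in (2) can both be strict. Take $\dot x=-uy$, $\varepsilon\dot y=ux-y$ with $u=\pm1$. The function $x^2+\varepsilon y^2$ is nonincreasing, and the average of the two modes has the eigenvalue $0$. So $\lambda(\Sigma_\varepsilon)=0$ for all $\varepsilon$, and $\lambda(\check\Sigma)=0$. On the other hand, $\bar\Sigma$ is $\dot x=-x$ and $\Omega(x)=[-|x|,|x|]$. Thus $\lambda(\bar\Sigma)=-1$ and $\lambda(\hat\Sigma)=1$.
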